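# Some ascent is always short on valued constraint graphs of degree three and treewidth two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy local search can take exponentially many steps on Boolean valued constraint satisfaction problems (VCSPs) of maximum degree 3 and pathwidth 2. Can such sparse instances make *every* local search slow? We show that they cannot. In every Boolean VCSP on $n$ variables with maximum degree 3 and treewidth 2, every assignment has an ascent of length $O(n^2)$ to a local peak, and this ascent can be computed in polynomial time. The quadratic bound is tight, and it needs no assumption on the weights. For binary constraints it extends to a class of graphs of unbounded degree that includes all cacti. This proves the degree-three case of a conjecture of Kaznatcheev and Volgering, with treewidth in place of pathwidth. It also gives an exact threshold: worst-case shortest ascents are quadratic at carving width 3 and exponential at carving width 4.

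## 1 Introduction

A strict local search flips one variable at a time, increasing fitness at each step, until it reaches a local peak. The path that it takes is an *ascent*. When an ascent is exponentially long, there are two possible explanations. The update rule may have chosen badly, or the landscape may have offered no short ascent at all. Only the second is a limit on local search itself. So we ask: how sparse must a valued constraint satisfaction problem (VCSP) be to guarantee a short ascent from every assignment?

For bad choices, the boundary is known. On tree-structured Boolean VCSPs all ascents have at most quadratic length, while some ascents are exponential at maximum degree 3 and pathwidth 2 [6]. Kaznatcheev and Vazquez Alferez [7], and in parallel van Marle [10], showed that even the steepest ascent can be exponential at degree 3 and pathwidth 2. The instances of [7] also have short ascents because their weights make them *oriented* [8]. That argument does not apply to other weights on the same graphs.

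Less is known about when all ascents are long. In terms of degree, Monien and Tscheuschner [12] and Michel and Scott [11] gave Max-Cut instances of degree 4 in which every ascent from some assignment is exponential. Heimann, Hoang and Hougardy [5] recently reached degree 3 with general binary constraints. In terms of width, Kaznatcheev and Volgering [9] reached pathwidth 3 with ternary constraints, and conjectured that pathwidth 2 is impossible. So neither degree 3 nor bounded width is enough on its own.

On the positive side, Cohen et al. [4] proved that shortest ascents are linear for trees, for treedepth 3, and for bounded vertex cover number. They list pathwidth 2 as open, and their results do not cover even a chain of cycles. Short improvement paths on chains of cycles are known in the different model of directed coordination games [1]. Dynamic programming finds a global optimum at any bounded treewidth, but it does not supply an ascent.

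In this paper we settle the question for degree 3 and treewidth 2. From every assignment there is an ascent of length $O(n^2)$, computable in polynomial time (Theorem 12). For binary constraints we only need that no three variables are pairwise joined by three edge-disjoint paths (Proposition 1 and Theorem 11). This covers the constraint graphs of the exponential ascents in [7] and of the windmill construction in [4], with arbitrary weights.

Graphs of maximum degree at most 3 and treewidth at most 2 are exactly the graphs of carving width at most 3 [2]. In Section 5 we show that the quadratic bound is attained on this class, and that shortest ascents become exponential at carving width 4 (Theorem 15).

The proof studies pieces of the instance that are attached by two edges. We let such a piece move only when it passes a violated constraint from one of these edges to the other. Once it has done so, it can never pass one back. This resembles the absence of backtracking in the encouragement paths used for trees in [6]. We then show that a piece can pass violations either linearly many times or forever, and that pieces of the second kind do not multiply each other's activity. Section 3 constructs the ascent and Section 4 bounds its length.

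## 2 Background

A Boolean VCSP on $n$ variables is given by a polynomial $\mathcal C(x)=\sum_S c_S\prod_{i\in S}x_i$ on $\{0,1\}^n$ with integer weights. It is *binary* if every scope $S$ has at most two variables. Its *constraint graph* joins two variables when they share a scope of nonzero weight.

A variable is *stable* if flipping it does not increase $\mathcal C$. A *local peak* is an assignment in which all variables are stable. An *ascent* is a sequence of flips, each strictly increasing $\mathcal C$, that ends at a local peak. Adjacent assignments may have equal fitness.

We use the standard fact that a graph has treewidth at most 2 exactly when it has no $K_4$ minor. A graph has *carving width* at most $k$ if its vertex set can be built from singletons by repeatedly uniting two disjoint sets, so that at most $k$ edges leave each set that occurs.

Until Theorem 12, all VCSPs are binary. Put $s_i=2x_i-1$. Call an edge $ij$ *tense* if $c_{ij}s_is_j<0$, and *slack* otherwise. With $h_i=c_i+\frac12\sum_jc_{ij}$, the gain from flipping $i$ is

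$$
-h_is_i+\tfrac12\sum_{\text{tense }e\ni i}|c_e|-\tfrac12\sum_{\text{slack }e\ni i}|c_e|. \tag{1}
$$

A flip toggles the tension of every incident edge. By (1), a stable variable remains stable when one of its tense edges becomes slack.

Call a graph a *paired cactus* if its vertices can be partitioned into *beads* of one or two vertices with the following property. After identifying the vertices of each bead and deleting the edges inside beads, every edge of the resulting multigraph lies on at most one cycle. We call this multigraph the *quotient*.

**Proposition 1.** A graph in which no three vertices are pairwise joined by three edge-disjoint paths is a paired cactus. This includes every cactus and every multigraph of maximum degree at most 3 without a $K_4$ minor.

*Proof.* By Menger's theorem, being equal or joined by three edge-disjoint paths is an equivalence relation. Take its classes as the beads. Two distinct beads are separated by a cut of at most two edges. Such a cut splits no bead, so it is also a cut of the quotient. If an edge of the quotient lay on two cycles, some two beads would be joined in the quotient by three edge-disjoint paths, a contradiction.

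In a cactus all classes are singletons. In the last case, suppose that $a$ and $b$ are joined by three edge-disjoint paths. The degree bound makes these paths internally disjoint, and they use all edges at $a$ and $b$. A component of $G-\{a,b\}$ meeting two of the paths would give a $K_4$ minor. Hence at most two edges leave each component, and no third vertex is equivalent to $a$. ∎

## 3 Construction of the ascent

Fix a binary VCSP on a paired cactus. We treat components of the quotient separately, so assume that it is connected. Replace each bridge of the quotient by two parallel edges of half the weight. This does not change the fitness, and every edge of the quotient now lies on exactly one cycle.

Choose a root bead. Write a cycle of the quotient as

$$P,\ e_0,\ B_1,\ e_1,\ \ldots,\ B_m,\ e_m,\ P,$$

where $P$ is its bead nearest to the root. The beads $B_1,\dots,B_m$, together with everything below them, form a *strand* $S$. We write $|S|$ for its number of variables. We call $B_1,\dots,B_m$ *the beads of* $S$, and $e_0,e_m$ its *end edges*.

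The strand is a *child* of $P$. It is a *loop* if both end edges meet the same variable of $P$, and a *link* otherwise.

The edges $e_{j-1},e_j$ are the *outer edges* of $B_j$. The root has none. In each bead we name the variables $a$ and, if there is a second, $b$. Except at the root, we choose $a$ to meet an outer edge. We call $b$ *inner* if it meets no outer edge.

By (1), the outside affects a strand only through the tension of its end edges. We can therefore consider experiments in which these two tensions are set at will. The same holds for a bead with its children and its outer edges. The next definition proceeds from the leaves towards the root.

**Definition 2.**

1. A *sweep* of $S$ from $e_0$ to $e_m$ runs $B_1,\dots,B_m$ in this order. Here $e_0$ is the *entry* and $e_m$ the *exit*. The other direction is symmetric. The strand *fires* if the sweep starts with the entry tense and the exit slack, and ends with the exit tense.

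2. The *lifetime* of $S$ in a direction is the number of consecutive times, possibly infinite, that it would fire if the entry were made tense and the exit slack before each sweep.

3. A direction of a link is *open* if its lifetime is positive. A direction of a loop is *open* if its lifetime is positive and finite. A child is *ready towards* a variable $v$ if it has an open direction whose entry is tense and whose exit is slack and meets $v$.

4. A *turn* of $v$ repeats the following step for as long as possible. If some child is ready towards $v$, fire the first such child in a fixed order. Otherwise, flip $v$ if it is unstable. The turn is *effective* if it ends with $x_v$ changed.

5. A variable is *at rest* if it is stable and no child is ready towards it. A bead is *calm* if its non-inner variables are at rest and the turn of its inner variable, if it has one, would be ineffective.

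6. A *run* of a bead gives turns to its variables alternately, starting with $a$, until the bead is calm. An ineffective turn of an inner variable is *skipped*, meaning that none of its flips are made.

Every flip in these procedures increases fitness, and every firing contains a flip. So all of them terminate. The same holds for an experiment on a strand $S$, with fitness replaced by

$$
\Phi=\tfrac12\sum_{i\in S}h_is_i+\tfrac14\sum_{\text{slack }e}|c_e|-\tfrac14\sum_{\text{tense }e}|c_e|,
$$

where $e$ ranges over the edges that meet $S$.

**Lemma 3.** (a) A calm bead stays calm if a tense outer edge becomes slack.

(b) Take consecutive beads of a strand, listed in either direction. If all but the first are calm, then running them in order leaves all of them calm.

*Proof.* Outer edges enter the definition of calm only through the stability of non-inner variables, so (a) follows from (1).

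For (b), consider a bead other than the first, and the edge to its predecessor, just before the bead is run. If that edge is slack, the bead is still calm and does nothing. If it is tense, the predecessor is calm with that edge tense. By (a), it stays calm whatever the bead does. ∎

Call a strand *prepared* if the children of its beads are prepared, and its beads are all calm when both end edges are made slack.

Consider a bead that is calm when both outer edges are slack. A *transmission* is a run of this bead that starts with one outer edge tense and the other slack, and ends with these tensions exchanged.

**Lemma 4.** Suppose that a prepared strand fires.

- (a) It is prepared again. Its lifetime in the same direction decreases by one if it was finite, and its lifetime in the opposite direction is now zero.
- (b) If it can fire again, then every run in the sweep was a transmission. In particular, the firing toggled both end edges.
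- (c) If its lifetime is infinite, then $|c_{\text{entry}}|>|c_{\text{exit}}|$.

*Proof.* Say that it fires from $e_0$ to $e_m$. The children of its beads change only by firing, so they remain prepared by induction. By Lemma 3(b), all beads are calm after the sweep, when $e_m$ is tense. By Lemma 3(a), the strand is prepared, and a sweep with $e_m$ tense and $e_0$ slack does nothing. This proves (a).

Before the sweep, $B_2,\dots,B_m$ were calm. So for $j\ge2$, the run of $B_j$ does something only if $B_{j-1}$ has changed $e_{j-1}$ from slack to tense. Working backwards from $B_m$, we see that in any firing each $B_j$ changes $e_j$ from slack to tense. If some $B_j$ also leaves $e_{j-1}$ tense, then it is calm under all outer tensions. It does nothing in the next sweep, so the strand cannot fire again. This proves (b).

For (c), each firing increases $\Phi$. Resetting the end edges for the next firing changes $\Phi$ by $\frac12(|c_{\text{exit}}|-|c_{\text{entry}}|)$. Since $\Phi$ takes finitely many values, this change must be negative. ∎

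From now on, beads are run only when their children are prepared. By Lemma 4, each child then fires in only one direction, and its set of open directions can only shrink.

**Lemma 5.** Let $v$ and $w$ be the two variables of a bead.

- (a) Suppose that $v$ is at rest, and that afterwards only $w$ takes turns and the outer edges at $v$ do not change. Then $v$ is at rest whenever $x_w$ has its original value.
- (b) In a run, only the first and last turns can be ineffective.
- (c) At the end of an effective turn of $v$, every link that is open towards $v$ has a slack entry.

*Proof.* Turns of $w$ fire only loops at $w$ and links from $v$ to $w$. Such a link fires with its edge at $v$ already tense, and is never ready towards $v$ afterwards. This gives (a).

By (a), the bead is calm after any ineffective turn that follows a turn that was not skipped. The first turn is never skipped, and so the first ineffective turn after it ends the run. This gives (b).

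For (c), suppose that the entry is tense at the end of the turn. By Lemma 4(b) the link did not fire in this turn, so its entry was tense throughout. It was therefore ready at one of the two values of $x_v$. But $v$ flips only when no child is ready towards it, and the turn ends only when no child is ready towards it. These two events occur at both values of $x_v$, a contradiction. ∎

A *cascade* on a strand runs $B_j,B_{j-1},\dots,B_1$ for each of $j=1,\dots,m$ in order. It runs each bead at most $m$ times. By Lemma 3(b), it leaves all the beads calm.

Our ascent starts from an arbitrary assignment and has two stages.

**Stage 1.** Working from the leaves upwards, perform a cascade on each strand. This makes it prepared. Then run the root.

**Stage 2.** *Finish* the root. To finish a calm bead, first carry out the ineffective turn of its inner variable, if it has one. Then treat each child as follows:

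- If both end edges are tense, perform a cascade.
- If exactly one end edge is tense, sweep with that edge as the entry.
- In all cases, the beads of the child are now calm. Finish each of them.

**Proposition 6.** The two stages form an ascent.

*Proof.* Every flip increases fitness, so it remains to show that we end at a local peak. Consider the finishing of a bead. After the turn of its inner variable, all its variables are at rest by Lemma 5(a). They never flip again, and its outer edges never change again.

Treating a child with no tense end edge, or with two, adds no tension at the bead. Suppose that a child has exactly one tense end edge. The child is not ready, so the direction of its sweep is not open. If the lifetime is zero, the exit stays slack. Otherwise the child is a loop of infinite lifetime. By Lemma 4, its sweep moves the tension to a lighter edge at the same variable. By (1), the variables of the bead remain stable in every case. ∎

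## 4 The ascent has quadratic length

The danger is that one firing of a strand might cause several firings of a child, at every level. To rule this out, we classify firings. A firing is:

- *finite* if the lifetime in its direction is finite;
- *special* if it closes an open direction;
- *free* if it is neither finite nor special.

Each child has at most two special firings. A firing that is not special toggles both end edges. A child that fires in a direction of infinite lifetime is a link, and all its firings after the first are free.

The *view* of a bead consists of the values of its variables and the tensions of all edges that meet it. A free firing changes nothing about how the child will respond in future. This gives a principle that we use twice:

> **Repetition.** If a deterministic schedule of turns returns to the same point with the same view, and all firings in between were free, then that stretch repeats forever.

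The next lemma says that, apart from special firings, a bead has no memory beyond its own variables.

**Lemma 7.** Consider two moments at which the variables of a bead have the same values, with no special firing between them. Suppose that one of the following holds.

1. For the same variable $v$, each moment ends an effective turn of $v$ that directly follows an effective turn of the other variable.
2. Each moment ends an effective turn of $a$, and no turn of $b$ is carried out between them.

Then the end edges of every child have the same tensions at both moments.

*Proof.* This is clear for a child that does not fire between the moments. Let $W$ fire between them, towards the variable $z$. This direction is open at the second moment, and hence at all earlier times. Each firing between the moments toggles both end edges, and the flips of the bead's variables cancel. So it suffices to show that the entry has the same tension at both moments. Note that $z=a$ in case 2.

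If $W$ is a loop, flips of $z$ also toggle both end edges. Exactly one of them is therefore tense at both moments. At the end of a turn of $z$ the loop is not ready, so its entry is slack. A turn of the other variable does not affect it. Hence the entry is slack at both moments.

If $W$ is a link and both moments end turns of $z$, the entry is slack by Lemma 5(c). Otherwise we are in case 1 with $z\ne v$. The entry was then slack just before each of the two turns of $v$. The link did not fire in those turns, since that would have closed its direction towards $z$. Both turns changed $x_v$, so the entry is tense at both moments. ∎

Next we describe consecutive transmissions of a bead in one direction, between which only its outer tensions are reset. Let $p$ be the variable at the initially tense outer edge, and let $q$ be the other variable, if there is one. A transmission is *regular* if it has one of two types:

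- **Type I.** Its effective turns are $(pq)^j$ with $j$ odd.
- **Type II.** It has one effective turn of $a$, and no turn of $b$ is carried out.

**Lemma 8.** From any sequence of consecutive transmissions we can delete at most two, so that each remaining interval consists of regular transmissions of a single type.

*Proof.* For a bead with one variable, every transmission has type II.

Suppose that the outer edges meet different variables. By Lemma 5(a), the first effective turn of a transmission belongs to $p$. By Lemma 5(b), effective turns alternate. Both variables change value, so each has an odd number of effective turns. Every transmission thus has type I.

It remains to treat an inner variable $b$. If a run ends directly after an effective turn of $a$, regard the following turn of $b$ as skipped. We claim the following.

> Take an effective turn of $a$ that ends with $x_a=\alpha$, and the turn of $b$ that follows it. From then on, until another turn of $b$ is carried out, the turn of $b$ is ineffective whenever $x_a=\alpha$.

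If that turn of $b$ was carried out, this is Lemma 5(a). If it was skipped, then by Lemma 5(c) all links open towards $a$ have slack entries. No link can then fire in a turn of $a$. So $b$ faces exactly the same situation whenever $x_a=\alpha$, which proves the claim.

Consequently, after the first transmission, turns of $b$ are carried out only directly after effective turns of $a$. Suppose that one such turn of $b$, after the first transmission, is skipped. The claim then applies to the last two effective turns of $a$, and so to both values of $x_a$. Hence all later turns of $b$ are skipped.

Delete the first transmission and the one containing the first such skip, if there is one. Every transmission has an odd number of effective turns of $a$. The remaining ones therefore have type I before the skip and type II after it. ∎

**Lemma 9.** Every finite lifetime of a prepared strand $S$ is at most $15|S|-6$.

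*Proof.* We use induction on $|S|$. Let $\ell\ge1$ be a finite lifetime. If every bead of $S$ could transmit forever, then $S$ would fire forever. So some bead $B$ transmits exactly $k<\infty$ times in a row, and $\ell\le k+1$ by Lemma 4(b).

Let $B$ have $d$ children, and let $F$ count their finite firings during these $k$ transmissions. By induction,

$$F\le\sum_{W\text{ child of }B}(15|W|-6)\le15(|S|-1)-6d.$$

Delete the transmissions given by Lemma 8 and those that contain a special firing. This removes at most $2d+2$ transmissions and leaves at most $2d+3$ intervals.

In an interval of $t$ transmissions, mark the end of the last effective turn of each one. By Lemma 7, marks that are two apart have the same view. There must be a finite firing between them, since otherwise repetition would make $B$ transmit forever. The child concerned fires an even number of times between these marks, because its end edges return to their tensions. The interval therefore contains at least $2\lfloor(t-1)/2\rfloor\ge t-2$ finite firings.

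Summing over the intervals gives

$$\ell\le F+2(2d+3)+(2d+2)+1=F+6d+9\le15|S|-6.\qquad∎$$

**Lemma 10.** Suppose that the children of a bead have $r$ non-free firings during a run. Then each variable of the bead has at most $2r+3$ effective turns in that run. If the run is a regular transmission, each has at most $2r+1$.

*Proof.* The claim is immediate for a bead with one variable and for type II. Otherwise, number the effective turns $1,\dots,t$. They are consecutive by Lemma 5(b).

If $i\ge1$ and $4i+2\le t$, then turns $4i-1,\dots,4i+2$ contain a non-free firing. If they did not, Lemma 7 would give the same view after turns $4i-2$ and $4i+2$, and by repetition the run would never end. Hence $t\le4r+5$, which gives the first bound.

For type I we have $t=2j$ with $j$ odd. So $j\le2r+1$. ∎

The last bound is the one that prevents exponential growth. When all its firings are free, a regular transmission has at most one effective turn of each variable.

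**Theorem 11.** In a binary Boolean VCSP on a paired cactus with $n$ vertices, every assignment has an ascent of length $O(n^2)$. Such an ascent can be computed in polynomial time.

*Proof.* Take the ascent of Proposition 6. Let $N(S)$ be the number of times that a strand $S$ is fired in turns of its parent. Regard the whole instance as a strand with the root as its only bead and with $N=0$. We prove from the root downwards that

$$N(S)\le15n+30(n-|S|). \tag{2}$$

Let $B$ be one of the $m$ beads of $S$. It is run $N(S)$ times in firings of $S$. By Lemmas 4 and 8, all but three of these runs are regular transmissions. It has at most $2m$ other runs, namely at most $m$ before these firings and at most $m$ after them.

Let $R$ be the total number of non-free firings of the children of $B$. By Lemma 10, each variable of $B$ has at most

$$E=N(S)+2R+6m+6$$

effective turns.

Now let $W$ be a child of $B$ that fires. If its lifetime in that direction is finite, then $N(W)\le15n$ by Lemma 9, and (2) holds for $W$.

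Otherwise $W$ is a link. Between any two of its firings, the variable of $B$ at its entry has an effective turn. So $N(W)\le E+1$. Let $\sigma$ be the total size of the other children of $B$. Then $R\le1+15\sigma$ by Lemma 9, and $\sigma+m\le|S|-|W|$. Therefore

$$N(W)\le N(S)+30\sigma+6m+9\le N(S)+30(|S|-|W|).$$

This proves (2).

Each strand thus fires $O(n)$ times. Since $R\le15n$, each bead has $O(n)$ runs and $O(n)$ effective turns. By Lemma 5(b), it has $O(n)$ turns in all. Within a turn of $v$, some child fires between any two flips of $v$. So the number of flips is at most the number of turns plus the number of firings. There are at most $n$ beads and $n$ strands, which gives $O(n^2)$ flips.

For the running time, note that the beads can be taken as in Proposition 1 and found by computing minimum cuts. Store a summary for each prepared strand. It consists of the two lifetimes and, for each finite positive one, whether the last firing leaves the entry tense. Lemma 4 tells us how to update the summary after a firing.

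A run, including its decisions to skip, can be simulated from the view of the bead and the summaries of its children. This takes polynomial time by Lemmas 9 and 10, because a turn fires each link at most once and each loop at most linearly often. By Lemma 9, simulating $15|S|$ sweeps in each direction determines the summary of $S$. We compute it once, when $S$ is prepared in Stage 1. ∎

At degree 3, the restriction to binary constraints can be removed.

**Theorem 12.** In a Boolean VCSP on $n$ variables whose constraint graph has maximum degree at most 3 and treewidth at most 2, every assignment has an ascent of length $O(n^2)$. Such an ascent can be computed in polynomial time.

*Proof.* The binary case follows from Proposition 1 and Theorem 11. Any larger scope is a triangle. At degree 3, triangles that share a vertex share an edge. So the triangles form disjoint *knots*, each of which is a triangle or $K_4$ minus an edge.

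As there is no $K_4$ minor, at most two edges leaving a triangular knot are not bridges. For the same reason, all edges leaving a four-vertex knot are bridges. Contract the knots and apply Proposition 1. Each knot becomes a bead on its own and lies on at most one cycle of the quotient, before bridges are doubled.

Define a run of a knot to repeat the following for as long as possible: fire a ready child if there is one, and otherwise flip the first unstable variable. Call the knot calm when neither is possible. All constraints between beads are binary, and the ternary constraints add to (1) a term that depends only on the knot's own variables. After adding these constraints to $\Phi$, Lemmas 3 and 4 and Proposition 6 hold as before.

A doubled bridge never fires, since its two edges always have equal tension. We therefore never need its lifetimes. There are two cases to add to the proofs of Lemma 9 and Theorem 11.

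- *The outer edges of the knot are not a doubled bridge, and it is not the root.* Then it is a triangle and none of its children ever fires. A run has at most seven flips. Its eight states determine its transmissions, so it transmits either at most seven times in a row or forever. Thus Lemma 9 still holds.

- *The knot is the root or hangs from a doubled bridge.* Then it is run at most twice, and at most one child $W$ can fire. If such a child exists, the knot is a triangle and has at most 32 views within a run. By repetition, a child of infinite lifetime fires at most 33 times per run. Since $n-|W|\ge3$, inequality (2) still holds.

In both cases the knot makes $O(1)$ flips per run and per firing of a child, and so $O(n)$ flips in total. ∎

## 5 Long shortest ascents

Both of our lower bounds come from asynchronous circuits. The first is a Muller pipeline [13]. The second combines the call element of [13] with the S-element of [3], and uses the doubling recursion of [11, 9, 5]. Exponential shortest ascents at degree 3 were first obtained in [5]. What we need in addition is the bound on carving width.

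We write the fitness as $\sum_{ij}\pm w_{ij}s_is_j+\sum_i\theta_is_i$ with $w_{ij}>0$. The sign is negative exactly on edges used as negated inputs. Substituting $s_i=2x_i-1$ gives a binary VCSP with the same graph. Variable $i$ prefers the sign of $\theta_i+\sum_j\pm w_{ij}s_j$, so it can implement the following gates.

- **Copy:** $\theta_i=0$, and the input edge outweighs all other edges at $i$ together.
- **Majority:** $\theta_i=0$, and the three edges have weights $w,1,w$.
- **AND or OR:** both input edges have weight $w$, the third edge is lighter, and $\theta_i=-w$ or $\theta_i=w$, respectively.

Constant inputs are absorbed into $\theta_i$. A variable is unstable exactly when it differs from the value of its gate.

**Proposition 13.** For every $m\ge2$, there is a binary VCSP on $2m$ variables, of maximum degree at most 3 and pathwidth 2, in which every ascent from some assignment has length $m(m+1)$.

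*Proof.* Take variables $p_j,q_j$ for $1\le j\le m$ and the constant $q_0=0$. Put $w_j=2(m-j)+3$.

For $j<m$, let $p_j$ compute $\mathrm{maj}(q_{j-1},\neg q_{j+1},q_j)$ with weights $w_j,1,w_j$. Let $p_m$ copy $q_{m-1}$ with weight 3, and give the edge $p_mq_m$ weight 2. With these weights, every $q_j$ copies $p_j$. The graph is a ladder.

Start from $p_j=q_j=j\bmod2$. Let $P_j$ and $Q_j$ count the flips of $p_j$ and $q_j$, with $P_0=Q_0=0$. Initially, for all $j$,

$$Q_{j-1}\le P_{j-1}\le Q_j\le P_j\le Q_{j-1}+1.$$

Under these inequalities, $q_j$ is unstable exactly when $Q_j<P_j$. The variable $p_j$ is unstable exactly when $P_j=Q_{j-1}$ and either $j=m$ or $P_j<Q_{j+1}$. So every improving flip preserves the inequalities.

At a local peak we have $P_j=Q_j$ for all $j$. Downward induction from $j=m$ then gives $Q_j=Q_{j-1}+1$. Hence $P_j=Q_j=j$, and there were $m(m+1)$ flips. ∎

**Proposition 14.** For every $m\ge1$, there is a binary VCSP on $12m$ variables, of maximum degree 3 and carving width at most 4, in which the only ascent from the all-zero assignment has length at least $20(2^m-1)$.

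*Proof.* Gadget $k$ has variables $y_1,\dots,y_{12}$. We write $y_i^+$ and $y_i^-$ for the variables of gadgets $k+1$ and $k-1$. Put $M_1=3$ and $M_{k+1}=5M_k+30$. With $M=M_k$, gadget $k$ is as follows.

| Variable | Gate | Input weights |
|---|---|---|
| $y_1$ | $y_4^+$ | $5M+30$ |
| $y_2$ | $y_1\wedge\neg y_8$ | $2M+11,\ 2M+11$ |
| $y_3$ | $y_2$ | $2M+10$ |
| $y_4$ | $y_3\vee y_{10}$ | $M+1,\ M+1$ |
| $y_5$ | $\mathrm{maj}(y_3,y_{11},y_6)$ | $M+8,\ 1,\ M+8$ |
| $y_6$ | $y_5$ | $M+8$ |
| $y_7$ | $\mathrm{maj}(y_1,y_6,y_8)$ | $3M+18,\ 1,\ 3M+18$ |
| $y_8$ | $y_7$ | $3M+18$ |
| $y_9$ | $y_8\wedge\neg y_6$ | $M+6,\ M+6$ |
| $y_{10}$ | $y_9$ | $M+5$ |
| $y_{11}$ | $y_{12}^-$ | $3$ |
| $y_{12}$ | $\mathrm{maj}(y_{10},y_{11},y_{11}^+)$ | $3,\ 1,\ 3$ |

An edge listed at both of its endpoints is a single edge. In gadget 1, replace $y_{12}^-$ by $y_4$. In gadget $m$, use the constants $y_4^+=1$ and $y_{11}^+=0$. At every copy gate, the input outweighs the other two edges together by 1. At every AND or OR gate, each input outweighs the third edge by 1. So all gates are valid.

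Call a gadget *high* if exactly $y_1,y_4,y_7,y_8,y_9,y_{10},y_{11},y_{12}$ equal 1. Let $U_0$ and $D_0$ be empty. Listing flips in gadget $k$ by their indexes, define

$$
\begin{aligned}
U_k&=1,2,3,4,\ U_{k-1},\ 11,5,6,7,8,2,3,4,\ D_{k-1},\ 11,5,6,9,10,4,\ U_{k-1},\ 11,12,\\
D_k&=1,7,8,9,10,4,\ D_{k-1},\ 11,12.
\end{aligned}
$$

Gadgets $1,\dots,k$ are stable if they are all zero and $y_4^+=0$. They are also stable if they are all high and $y_4^+=1$. We claim that:

- if they are all zero and $(y_4^+,y_{11}^+)=(1,0)$, their only ascent is $U_k$, which leaves them all high;
- if they are all high and $(y_4^+,y_{11}^+)=(0,1)$, their only ascent is $D_k$, which leaves them all zero.

This follows by induction on $k$. Reading the table along either sequence, each displayed flip destabilizes only the next variable in the sequence, and the last destabilizes none in these gadgets. Each recursive call starts with the required values of $y_4$ and $y_{11}$. Gadget $k$ stays stable until the call ends, because $y_{12}^-$ flips last.

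So $U_m$ is the only ascent, and $|U_k|\ge2|U_{k-1}|+20$ gives its length.

For the carving width, suppose that gadgets $1,\dots,k-1$ have been united into one set. At most two edges leave it. Add $y_4$, then $y_{11}$, then the pair $\{y_3,y_5\}$, and then the pair $\{y_{10},y_{12}\}$. Separately, unite $\{y_1,y_2\}$ with $\{y_7,y_8\}$, and add $\{y_6,y_9\}$. Finally, unite the two sets. At most four edges leave each set that occurs. ∎

Belmonte et al. [2] proved that a graph has carving width at most 3 if and only if it has maximum degree at most 3 and treewidth at most 2. Theorem 12 and the two propositions therefore give the threshold.

**Theorem 15.** Over Boolean VCSPs on $n$ variables with carving width at most $k$, and over all initial assignments, the worst-case length of a shortest ascent is $\Theta(n^2)$ for $k=3$ and $2^{\Theta(n)}$ for every $k\ge4$.

## 6 Discussion

Together with [7], Theorem 12 separates steepest ascents from shortest ascents on a class defined by the constraint graph alone. At degree 3 and treewidth 2, greed can need exponentially many steps, while one polynomial-time rule always needs only $O(n^2)$. By Proposition 13, no rule is asymptotically better. Our rule reads the whole instance and plans ahead, so the result makes no promise about simple rules such as random ascent.

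We have not proved the full conjecture of Kaznatcheev and Volgering [9], which places no bound on the degree. Our results do restrict a counterexample. It needs a variable of degree at least 4, and if it is binary, it needs three variables that are pairwise joined by three edge-disjoint paths. Fans and squares of paths are natural next cases. In these graphs a variable can have several edges into a piece that is separated by two vertices. One flip can then relax some of those edges and strain others, so Lemma 3 has no direct analogue.

## References

[1] K. R. Apt, S. Simon and D. Wojtczak. Coordination games on weighted directed graphs. arXiv:1910.02693.

[2] R. Belmonte, P. van 't Hof, M. Kamiński, D. Paulusma and D. M. Thilikos. Characterizing graphs of small carving-width. *Discrete Applied Mathematics* 161, 2013.

[3] K. van Berkel. *Handshake Circuits: An Asynchronous Architecture for VLSI Programming*. Cambridge University Press, 1993.

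[4] D. A. Cohen, P. G. Jeavons, A. Kaznatcheev, M. van Marle and S. Vazquez Alferez. Binary constraints on one additional variable can create exponential ascents for local search. arXiv:2605.12425.

[5] S. Heimann, H. P. Hoang and S. Hougardy. Closing all-exp gaps in local search for the traveling salesman problem and maximum constraint assignment. arXiv:2610.31513.

[6] A. Kaznatcheev, D. A. Cohen and P. G. Jeavons. Representing fitness landscapes by valued constraints to understand the complexity of local search. arXiv:1907.01218.

[7] A. Kaznatcheev and S. Vazquez Alferez. Greed is slow on sparse graphs of oriented valued constraints. arXiv:2506.11662.

[8] A. Kaznatcheev and S. Vazquez Alferez. When is local search both effective and efficient? arXiv:2410.02634.

[9] A. Kaznatcheev and W. Volgering. All ascents exponential from valued constraint graphs of pathwidth three. arXiv:2601.16156.

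[10] M. van Marle. Master's thesis, as cited in [7].

[11] L. Michel and A. Scott. Superpolynomial smoothed complexity of 3-FLIP in Local Max-Cut. Preprint, 2023.

[12] B. Monien and T. Tscheuschner. On the power of nodes of degree four in the local Max-Cut problem. *CIAC*, 2010.

[13] I. E. Sutherland. Micropipelines. *Communications of the ACM* 32(6), 1989.
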